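\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ve}{\varepsilon}
\newcommand{\he}{\hat\varepsilon}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Sharp expansions of residual empirical processes for long and short memory regressions of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chan and Ling [\textit{Ann. Statist.} \textbf{36} (2008) 2453--2470] expanded the residual empirical process of a regression with linear process errors and a fixed number $p$ of parameters. We determine the worst-case order of the martingale remainder in every dimension. As a consequence, their theorem holds with no restriction on $p$, one of their four conditions is superfluous, and another is automatic for exogenous regressors. For least squares with an arbitrary exogenous design we prove a second-order expansion. If the spectral density is bounded away from zero, the Chan--Ling expansion is then valid exactly when the total mean squared error of the fitted values is negligible against the normalization. For power-law coefficients it is valid for all such designs if and only if $p=o(\sqrt n)$, whatever the memory parameter. With predictable regressors it can fail at $p\asymp n^{1/3}$.
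\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62G30; secondary 62M10.

\noindent\textit{Key words.} Empirical process, least squares, long memory, many regressors, residuals.

\section{Introduction}

Consider observations from the model
\begin{equation}\label{model}
y_t=\beta'X_t+\ve_t,\qquad \ve_t=\sum_{k=0}^\infty a_ke_{t-k},\qquad 1\le t\le n,
\end{equation}
where $a_0=1$, $\sum a_k^2<\infty$, and the $e_t$ are i.i.d.\ with mean zero and variance one. The error process is fixed, whereas the regressors $X_t\in\mathbb R^p$ and their number $p\ge1$ may change with $n$. The regressors are assumed \emph{predictable}: for some filtration, $X_t$ is $\mathcal F_{t-1}$-measurable, and $e_t$ is $\mathcal F_t$-measurable and independent of $\mathcal F_{t-1}$. This includes \emph{exogenous} regressors, which are independent of $\{e_t\}$.

Let $F$ and $G$ be the distribution functions of $\ve_t$ and $e_t$, with densities $f$ and $g$ when these exist, and let $\sigma_n^2=\operatorname{var}(\sum_{t=1}^n\ve_t)$. Given an estimator $\hat\beta_n$, put $\Delta_t=(\hat\beta_n-\beta)'X_t$ and $\he_t=\ve_t-\Delta_t$. Inference on $F$ from the residuals $\he_t$ rests on the size of
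\[
D_n=\sup_x\Bigl|\sum_{t=1}^n\{I(\he_t\le x)-I(\ve_t\le x)-f(x)\Delta_t\}\Bigr|.
\]
Theorem 2.1 of Chan and Ling (2008) is the expansion
\begin{equation}\label{CL}
D_n=o_p(\sigma_n).
\end{equation}
They take $p$ fixed, $Ee_t^4<\infty$, and $G$ with three bounded, continuous and integrable derivatives. Their coefficients satisfy, with $L_0$ slowly varying,
\begin{equation}\label{RV}
a_k=k^{H-3/2}L_0(k),\quad\text{and either }\tfrac12<H<1,\ \text{ or }\ \textstyle\sum|a_k|<\infty\text{ and }\sum a_k\ne0.
\end{equation}
Write $\xi_{t-1}=\ve_t-e_t$ and $\tilde g_t(x)=g(x-\xi_{t-1})-f(x)$. For nonrandom matrices $\delta_n$ and $z_t=\delta_n'X_t$, their remaining conditions are
\[
\begin{array}{ll}
\text{(C1) }\ \|\delta_n^{-1}(\hat\beta_n-\beta)\|=O_p(1),\qquad&
\text{(C2) }\ \sum_tE\|z_t\|=O(\sigma_n),\\[4pt]
\text{(C3) }\ \sum_tE\|z_t\|^2=o(\sigma_n),&
\text{(C4) }\ \sup_x\|\sum_t\tilde g_t(x)z_t\|=o_p(\sigma_n),
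\end{array}
\]
where $\|\cdot\|$ is the Euclidean norm.

Under long memory and with a fitted intercept, the linear term in $D_n$ cancels the leading term of the empirical process found by Ho and Hsing (1996); see Koul and Surgailis (2010) and Chan and Ling (2010). A remainder smaller than $o_p(\sigma_n)$ is then needed. Lorek and Kulik (2014) obtained one for $H\ne3/4$ when the $\Delta_t$ are asymptotically a common shift, and they asked about fixed designs.

The work on growing $p$ that is closest to ours concerns i.i.d.\ errors. Lee and Wei (1999) treated stochastic regressors. Chen and Lockhart (2001) covered arbitrary fixed designs, and estimators as accurate as least squares, when $p^3\log^2p=o(n)$. For regular designs, Portnoy (1986) and Mammen (1996) found a bias of order $p$. Neumeyer and Selk (2025) allow functional regressors under a Donsker hypothesis.

Here we ask which conditions \eqref{CL} really needs, and what takes its place when it fails. Section 2 deals with arbitrary estimators. It gives the exact order of the martingale remainder, and deduces \eqref{CL} for every sequence $p=p_n$, without (C2), regular variation or a fourth moment. Section 3 gives a second-order expansion for least squares and a necessary and sufficient condition for \eqref{CL}. Section 4 derives the exact number of regressors that can be fitted. The Appendix contains the main estimates. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $G$ and $\{a_k\}$.

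\section{A general result}

For $x\in\mathbb R$ and $u\in\mathbb R^p$, define the martingale
\[
Z_n(x,u)=\sum_{t=1}^n\{I(\ve_t\le x+u'z_t)-I(\ve_t\le x)-G(x+u'z_t-\xi_{t-1})+G(x-\xi_{t-1})\}.
\]

\begin{theorem}\label{T1}
Suppose that $g$ is bounded.

\textup{(a)} If $\sum_t\|z_t\|=O_p(\ell_n)$ with $\ell_n\ge\log n$, then for every sequence $p=p_n$ and every $b>0$,
\begin{equation}\label{rate}
\sup_{\|u\|\le b}\sup_x|Z_n(x,u)|=O_p\bigl(\sqrt{\ell_n}\,\{(p\wedge\ell_n^{2/3})^{1/4}+\sqrt{\log n}\}\bigr).
\end{equation}

\textup{(b)} For all $n$, $p$ and $1\le\ell\le cn$, there are nonrandom $z_t\in\mathbb R^p$ with $\sum_t\|z_t\|\le\ell$ such that
\[
P\Bigl\{\sup_{\|u\|\le1}\sup_x|Z_n(x,u)|\ge c\sqrt\ell\,(p\wedge\ell^{2/3})^{1/4}\Bigr\}\ge c.
\]
\end{theorem}

The logarithmic term in \eqref{rate} is also needed. For i.i.d.\ uniform errors, $p=1$ and $z_t=n^{-1/2}$, the left side is of order $n^{1/4}\sqrt{\log n}$ by Stute (1982).

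Let $\bar\gamma_k=\sum_j|a_ja_{j+|k|}|$. The following condition replaces \eqref{RV}.

\begin{assumption}\label{A1}
$n\sum_{|k|<n}\bar\gamma_k=O(\sigma_n^2)$.
\end{assumption}

This follows from \eqref{RV}. It also holds whenever all $a_k\ge0$, since the left side is then at most $\sigma_{2n}^2\le4\sigma_n^2$.

\begin{corollary}\label{C1}
Let Assumption \ref{A1} hold, and let $g$ be Lipschitz with $g'\in L^2(\mathbb R)$. Assume \textup{(C1)} and $\sum_t\|z_t\|^2=o_p(\sigma_n)$. Then, for every sequence $p=p_n$, \eqref{CL} holds if and only if
\begin{equation}\label{NS}
\sup_x\Bigl|\sum_t\tilde g_t(x)\Delta_t\Bigr|=o_p(\sigma_n).
\end{equation}
Condition \textup{(C4)} implies \eqref{NS}, and \textup{(C4)} always holds for exogenous regressors.
\end{corollary}

\begin{remark}
The hypotheses of Chan and Ling imply those of Corollary \ref{C1}. Removing both (C2) and the bound on $p$ uses the full strength of \eqref{rate}: under short memory, an extra logarithmic factor on $\ell_n^{2/3}$ would defeat the proof. For predictable regressors, \eqref{NS} can fail. If $X_t=\xi_{t-1}\not\equiv0$ and $\hat\beta_n-\beta=\delta_n=\sigma_n/n$, then $\sigma_n^{-1}\sum_t\tilde g_t(x)\Delta_t\to E\{\xi_0g(x-\xi_0)\}$, and this function has first moment $E\xi_0^2>0$.
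\end{remark}

\begin{remark}
Take i.i.d.\ errors with a Lipschitz density, a fixed design, and any estimator with $\sum_t\Delta_t^2=O_p(p)$. With $\delta_n=\sqrt p\,(\sum_tX_tX_t')^{-1/2}$ we may use $\ell_n=p\sqrt n$, and \eqref{rate} gives \eqref{CL} for $p=o(n^{1/3})$. Thus the logarithm in the condition of Chen and Lockhart (2001) is unnecessary for these estimators.
\end{remark}

The proof uses chaining over Gaussian perturbations of $u$ in place of nets. The device comes from PAC-Bayesian analysis. See Langford and Shawe-Taylor (2002) for Gaussian perturbations, Audibert and Bousquet (2007) for chaining, and Seldin et al.\ (2012) for martingales.

\begin{proof}[Proof of Theorem \ref{T1}]
(a) Let $\ell$ be a large multiple of $\ell_n$, and replace $z_t$ by the predictable vector $bz_tI(b\sum_{s\le t}\|z_s\|\le\ell)$. We may thus assume that $b=1$, $\sum_t\|z_t\|\le\ell$ and $\ell\ge\Lambda:=4\log n$. Since $|Z_n|\le2n$, we may also assume that $\ell\le n^2$. Put
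\[
R=\sqrt\ell\,\max\{(p\wedge\ell^{2/3})^{1/4},\sqrt\Lambda\}\le\ell,\qquad
\kappa(d)=\frac p2\log\Bigl(1+\frac1{pd^2}\Bigr).
\]
Let $d_k=2^{-k}$, and let $K$ be the largest integer with $d_K\ge R/\ell$. From $\kappa(d)\le\min(\sqrt p/d,\,d^{-2})$ we get
\begin{equation}\label{kap}
\kappa(d_k)+\Lambda\le2\ell d_k\quad(0\le k\le K),\qquad
\sum_{k=0}^K\sqrt{\ell d_k\{\kappa(d_k)+\Lambda\}}\le CR.
\end{equation}
For the second bound, note that $\sum_{k\le K}\sqrt{d_k\kappa(d_k)}$ is at most $Cd_K^{-1/2}$, and that it is also at most $Cp^{1/4}$, because $\sqrt{s\log(1+s^{-2})}$ has bounded sums along dyadic sequences. If $p>\ell^{2/3}$, then $d_K^{-1/2}\le\ell^{1/6}$.

Fix $x$ and discard the indices with $z_t=0$. Put $v_t=z_t/\|z_t\|$ and $U_t=(\ve_t-x)/\|z_t\|$. Let $E_{t-1}$ denote conditional expectation given $\mathcal F_{t-1}$, and set
\[
\mathcal M(h,u)=\sum_t(1-E_{t-1})h(u'v_t-U_t).
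\]
The conditional density of $U_t$ is at most $C\|z_t\|$. Hence, for all $w\in\mathbb R^p$,
\begin{equation}\label{comp}
\sum_tE_{t-1}|h(w'v_t-U_t)|\le C\ell\int|h|.
\end{equation}
Let $\Phi$ be the standard normal distribution function and $\phi_d$ the $N(0,d^2)$ density. With $h_\infty(y)=I(y\ge0)$ and $h_k(y)=\Phi(y/d_k)$,
\[
Z_n(x,u)=\{\mathcal M(h_0,u)-\mathcal M(h_\infty,0)\}+\sum_{k=1}^K\mathcal M(h_k-h_{k-1},u)+\mathcal M(h_\infty-h_K,u).
\]
Averaging $h(w'v_t-U_t)$ over $w\sim N(u,d^2I_p)$ gives $(h*\phi_d)(u'v_t-U_t)$. We can therefore apply Lemma \ref{LA1} to each term, with $d=d_k$ and $V=C\ell d_k$, as follows.

For the first term take $k=0$ and $\zeta_t(w)=h_\infty(w'v_t-U_t)-h_\infty(-U_t)$, which satisfies $E_{t-1}|\zeta_t(w)|\le C|w'z_t|$. For the middle terms use \eqref{comp} and
\[
h_k-h_{k-1}=\{h_\infty-\Phi(\cdot/(\sqrt3d_k))\}*\phi_{d_k},
\]
where the function in braces has $L^1$ norm $Cd_k$. For the last term, $|h_\infty-h_K|\le Ch^*$ with $h^*=1_{[-d_K,d_K]}*\phi_{d_K}$. By \eqref{comp}, this term is at most $C|\mathcal M(h^*,u)|+C\ell d_K$ in absolute value, and the lemma applies to $\mathcal M(h^*,u)$. Since $\ell d_K\le2R$, \eqref{kap} gives
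\[
P\Bigl\{\sup_{\|u\|\le1}|Z_n(x,u)|>CR\Bigr\}\le2(K+2)n^{-4}.
\]

With probability tending to one, the bound $CR$ therefore holds at all points of a grid of mesh $1/n$ on $[-2n^2,2n^2]$. By monotonicity of the indicators and boundedness of $g$, passing to intermediate points costs at most $C+\max_rN_r$, where $N_r$ counts the $\ve_t$ in the $r$th cell. Each cell has conditional probability at most $C/n$. So $Ee^{N_r}\le C$ and $\max_rN_r=O_p(\log n)=O_p(R)$. For $|x|>2n^2$ we have $|Z_n(x,u)|\le\sum_t(1+E_{t-1})I(|\ve_t|\ge n^2)=o_p(1)$. This proves (a).

(b) Put $r=\lfloor p\wedge\ell^{2/3}\rfloor$, $m=\lfloor n/r\rfloor$ and $h=\ell/(n\sqrt r)$. Then $mh\ge1/2$, and $h\sup g\le1/2$ if $c$ is small. Take disjoint sets $T_1,\dots,T_r$ of $m$ indices each. Let $z_t$ be $\ell/n$ times the $i$th unit vector for $t\in T_i$, and zero outside these sets. Choose $x_0$ with $F(x_0+h)-F(x_0)\ge ch$, and let
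\[
W_i=\sum_{t\in T_i}(1-E_{t-1})I(x_0<\ve_t\le x_0+h).
\]
Then $EW_i=0$, $EW_i^2\ge cmh$, and $EW_i^4\le C(mh)^2$ by Rosenthal's inequality. H\"older's inequality gives $EW_i^+\ge c\sqrt{mh}$. For $u_i=r^{-1/2}I(W_i>0)$, $i\le r$, and the other coordinates zero, $Z_n(x_0,u)=\sum_iW_i^+$. This sum has mean at least $cr\sqrt{mh}$ and $L^2$ norm at most $Cr\sqrt{mh}$. As $r\sqrt{mh}\asymp\sqrt\ell\,r^{1/4}$, the Paley--Zygmund inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Assumption \ref{A1} gives $n=O(\sigma_n^2)$, so $\sum_t\|z_t\|=o_p(\sigma_n^{3/2})$ by the Cauchy--Schwarz inequality. Theorem \ref{T1} then applies with some $\ell_n=o(\sigma_n^{3/2})$, and the right side of \eqref{rate} is $o_p(\sigma_n)$. Moreover,
\[
\sup_x\sum_t|G(x+\Delta_t-\xi_{t-1})-G(x-\xi_{t-1})-\{f(x)+\tilde g_t(x)\}\Delta_t|\le C\sum_t\Delta_t^2=o_p(\sigma_n).
\]
Thus \eqref{CL} and \eqref{NS} are equivalent. Clearly (C1) and (C4) imply \eqref{NS}.

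For exogenous regressors, condition on them and put $h(x)=\sum_t\tilde g_t(x)z_t$. Then $\|h'\|_{L^2}\le C(n\sum_t\|z_t\|^2)^{1/2}$. Changing $e_j$ by an amount $y$ changes $h$ by at most $C|y|\sum_{t\ge j}|a_{t-j}|\|z_t\|$ in $L^2(\mathbb R;\mathbb R^p)$. Since $Eh=0$, the Efron--Stein inequality gives
\[
E\|h\|_{L^2}^2\le C\sum_{s,t}\bar\gamma_{s-t}\|z_s\|\|z_t\|\le C\frac{\sigma_n^2}n\sum_t\|z_t\|^2.
\]
Hence $E\sup_x\|h(x)\|^2\le2E(\|h\|_{L^2}\|h'\|_{L^2})\le C\sigma_n\sum_t\|z_t\|^2=o_p(\sigma_n^2)$, which proves (C4).
\end{proof}

\section{Residual empirical process of least squares regression}

Now let the regressors be exogenous, let the design matrix have rank $p$, and let $\hat\beta_n$ be the least squares estimator. Expectations and the norms $\|\cdot\|_r$ of random variables are conditional on the design. Let $\Pi$ be the hat matrix and $\Sigma$ the covariance matrix of $(\ve_1,\dots,\ve_n)$. Define
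\[
q_t^2=E\Delta_t^2,\qquad \tau_n=\sum_tq_t^2=\operatorname{tr}(\Pi\Sigma),\qquad \rho_n^2=\sum_{s,t=1}^n\bar\gamma_{s-t}^2.
\]
Always $\sqrt n\le\rho_n=o(n)$, and $\rho_n=O(\sigma_n)$ under Assumption \ref{A1}. If \eqref{RV} holds and $L_0$ has a positive finite limit, then $\rho_n$ is of order $\sqrt n$, $\sqrt{n\log n}$ or $n^{2H-1}$ according as $H<3/4$, $H=3/4$ or $H>3/4$. Let $\varphi(u)=Ee^{iue_0}$.

\begin{assumption}\label{A2}
$Ee_0^4<\infty$. For some $\nu>0$, $|\varphi(u)|\le C(1+|u|)^{-\nu}$ and at least $36/\nu$ of the $a_k$ are nonzero.
\end{assumption}

Under \eqref{RV} any $\nu>0$ will do, so this is weaker than the conditions of Chan and Ling. It also admits i.i.d.\ errors with a sufficiently smooth density. Put
\[
\psi_k(x)=f(x)E(e_{-k}\mid\ve_0=x)+a_kf'(x),\qquad c_{nk}=\sum_tE(\Delta_te_{t-k}).
\]
The Appendix shows that $f$ and $f'$ are bounded and that, for the continuous version of $\psi_k$,
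\begin{equation}\label{psi}
\sup_x|\psi_k(x)|\le Ca_k^2,\qquad |c_{nk}|\le\sqrt{p\tau_n}.
\end{equation}

\begin{theorem}\label{T2}
Let Assumption \ref{A2} hold, and define $\mathcal E(x)$ by
\begin{equation}\label{second}
\sum_t\{I(\he_t\le x)-I(\ve_t\le x)\}=f(x)\sum_t\Delta_t-\frac{f'(x)}2\sum_t\Delta_t^2+\sum_{k\ge0}c_{nk}\psi_k(x)+\mathcal E(x).
\end{equation}
For every $\epsilon>0$ there are $\eta>0$ and $C_\epsilon$ such that, for all $n$, all $p\le n$ and all designs,
\begin{equation}\label{master}
\Bigl\|\sup_x|\mathcal E(x)|\Bigr\|_2\le\epsilon(\rho_n+p+\tau_n)+C_\epsilon\Bigl\{1+\sum_tq_t^2I(q_t>\eta)\Bigr\}.
\end{equation}
In particular, $\sup_x|\mathcal E(x)|=o_p(\rho_n+p+\tau_n)$ if $\max_tq_t\to0$.
\end{theorem}

\begin{remark}
The quadratic term in \eqref{second} has the opposite sign to the one in the Taylor series of $F(x+\Delta_t)$. All $\psi_k$ vanish for Gaussian errors. For i.i.d.\ errors, the second and third terms together have mean $p\{xf(x)+f'(x)/2\}$, the bias known from Portnoy (1986) and Mammen (1996).
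\end{remark}

The proof splits each indicator into a smooth and a rough part, as in Wu (2003). Smoothing by several innovations at once follows Giraitis, Koul and Surgailis (1996). Residuals depend on the future, so here the rough part is not a martingale. It is controlled by the fourth-moment bound in Lemma \ref{LA4}.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $A=(a_{t-j})_{1\le t\le n,\,j\le n}$, with $a_k=0$ for $k<0$, and put $Q=\Pi A$ and $B=A-Q$. The $t$th rows of $A$, $Q$ and $B$ are the coefficients of $\ve_t$, $\Delta_t$ and $\he_t$ in the innovations. Fix a set $\mathcal K$ of $\lceil36/\nu\rceil$ lags with $a_*:=\min_{k\in\mathcal K}|a_k|>0$. Let $J_t=\{t-k:k\in\mathcal K\}$, and let $E^t$ integrate out the $e_j$ with $j\in J_t$. For $0<\eta\le\min(1,a_*/12)$, put $T=\{t:q_t\le\eta\}$.

Since $\sum_t(\he_t^2-\ve_t^2)=-\sum_t\Delta_t^2$, we have $\mathcal E=\sum_t\mathcal E_t$, where
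\[
\mathcal E_t(x)=I(\he_t\le x)-I(\ve_t\le x)-f(x)\Delta_t-\tfrac12f'(x)(\he_t^2-\ve_t^2)-\sum_{k\ge0}Q_{t,t-k}\psi_k(x).
\]
As $\|\Delta_t\|_4\le Cq_t$, each $t\notin T$ contributes at most $C(1+q_t^2)\le C\eta^{-2}q_t^2$ to the left side of \eqref{master}. Let $\tilde{\mathcal E}_t$ be $\mathcal E_t$ with $E^t$ applied to its two indicators, and put
\[
\hat S(x)=\sum_{t\in T}(1-E^t)I(\he_t\le x),\qquad S(x)=\sum_{t\in T}(1-E^t)I(\ve_t\le x).
\]
Then $\sum_{t\in T}\mathcal E_t=\sum_{t\in T}\tilde{\mathcal E}_t+\hat S-S$. By Lemmas \ref{LA3} and \ref{LA5}, its supremum has $L^2$ norm at most $\frac\epsilon2(\rho_n+p+\tau_n)+Cn^{1/4}$ once $\eta$ is small. Finally, $Cn^{1/4}\le\epsilon\rho_n/2+C_\epsilon$.
\end{proof}

The next theorem identifies when the linear term alone suffices. It places no condition on the leverages.

\begin{theorem}\label{T3}
Let Assumption \ref{A2} hold, and let $s_n$ be constants with $\rho_n=O(s_n)$.

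\textup{(a)} If $p+\tau_n=o_p(s_n)$, then $D_n=o_p(s_n)$.

\textup{(b)} Suppose that $p\le b\tau_n$ for a constant $b$, as is the case for all designs when the spectral density of $\{\ve_t\}$ is bounded away from zero. Then
\[
D_n=o_p(s_n)\quad\text{if and only if}\quad\tau_n=o_p(s_n).
\]
\end{theorem}

Under Assumption \ref{A1} one may take $s_n=\sigma_n$. In case (b), \eqref{CL} is then equivalent to $\sum_tE\Delta_t^2=o_p(\sigma_n)$.

\begin{proof}
By \eqref{psi}, \eqref{master} and $\|\sum_t\Delta_t^2\|_2\le C\tau_n$,
\begin{equation}\label{upper}
\|D_n\|_2\le\epsilon\rho_n+C_\epsilon(p+\tau_n)\qquad\text{for every }\epsilon>0.
\end{equation}
This proves (a) and the sufficiency in (b).

For necessity, let constants depend on $b$. Put $\chi(u)=Ee^{iu\ve_0}$ and $\hat\psi_k(u)=\int e^{iux}\psi_k(x)\,dx$. Since $\sum_{t,j}Q_{tj}A_{tj}=\tau_n$, \eqref{psi} and \eqref{psihat} give
\[
\sum_tE(\Delta_te^{iu\ve_t})=iu\chi(u)\tau_n+\sum_kc_{nk}\hat\psi_k(u)=iu\chi(u)\tau_n+O(u^2\tau_n).
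\]
The inequality $\cos(y-z)\ge\cos y+z\sin y-z^2/2$ now yields, for $|u|\le u_0$ with $u_0$ small,
\[
\sum_tE(\cos u\he_t-\cos u\ve_t)\ge u^2\tau_n\{\operatorname{Re}\chi(u)-\tfrac12-C|u|\}\ge u^2\tau_n/4 .
\]
Integrate against a smooth probability density supported in $[-u_0,u_0]$. Its cosine transform $h$ is a Schwartz function. Since $E\Delta_t=0$,
\[
c\tau_n\le\sum_tE\{h(\he_t)-h(\ve_t)\}=-\int h'(x)\sum_t\{P(\he_t\le x)-F(x)\}\,dx\le C\,ED_n.
\]
For designs with $\tau_n\ge\epsilon s_n$, \eqref{upper} gives $\|D_n\|_2\le C'\tau_n$, with $C'$ free of $n$ and the design. By the Paley--Zygmund inequality, $D_n\ge c\epsilon s_n$ then has conditional probability bounded away from zero. Thus $D_n=o_p(s_n)$ forces $P(\tau_n\ge\epsilon s_n)\to0$.
\end{proof}

\section{Residual empirical process of models with many regressors}

We keep the least squares estimator and translate Theorem \ref{T3} into conditions on $p$.

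\begin{corollary}\label{C2}
Let \eqref{RV} and Assumption \ref{A2} hold, let $\rho_n=O(s_n)$, and put $m=\lfloor n/p\rfloor$. Then $D_n=o_p(s_n)$ for every sequence of exogenous designs of rank $p$ if and only if
\[
p\,\sigma_m^2/m=o(s_n).
\]
In particular, if $\sum|a_k|<\infty$, or if $1/2<H<1$ and $L_0$ has a positive finite limit, then \eqref{CL} holds for all such designs if and only if $p=o(\sqrt n)$.
\end{corollary}

\begin{proof}
Indicators of $p$ disjoint blocks of $m$ consecutive times form a design with $\tau_n=p\sigma_m^2/m\ge cp$. By Theorem \ref{T3}, it remains to show that $\tau_n\le Cp\sigma_m^2/m$ for every design. In the summable case, $\tau_n\le p(\sum|a_k|)^2$. Otherwise, split $A$ at lag $m$ to get
\[
\sqrt{\tau_n}=\|\Pi A\|_{\HS}\le\sqrt p\sum_{k\le m}|a_k|+\Bigl(n\sum_{k>m}a_k^2\Bigr)^{1/2}\le C\sigma_m\sqrt{p/m}.
\]
Here $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm, and we used $n\le2pm$, Karamata's theorem and $\sigma_m^2\asymp m^{2H}L_0^2(m)$. In the two special cases, $p\sigma_m^2/(m\sigma_n)$ is of order $p/\sqrt n$ and $(p^2/n)^{1-H}$, respectively.
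\end{proof}

Randomized designs tolerate more regressors under long memory.

\begin{corollary}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $X_1,\dots,X_n$ be exogenous and exchangeable. Then \eqref{CL} holds if $p=o(\sigma_n)$. This condition is necessary if the spectral density is bounded away from zero.
\end{corollary}

\begin{proof}
The mean of $\Pi$ over the design commutes with permutations. It has an eigenvalue at most one on constant vectors, and a single eigenvalue at most $p/(n-1)$ on their orthogonal complement. So $\tau_n$ has mean at most $Cp+\sigma_n^2/n=Cp+o(\sigma_n)$. Apply Theorem \ref{T3}.
\end{proof}

\begin{remark}
With an intercept, $\sum_t\Delta_t=\sum_t\ve_t$. Then $D_n$ is the uniform distance between
\[
\hat V_n(x)=\sum_t\{I(\he_t\le x)-F(x)\}\quad\text{and}\quad V_n(x)=\sum_t\{I(\ve_t\le x)-F(x)+f(x)\ve_t\}.
\]
Limit theorems for $V_n$ are given by Ho and Hsing (1996) and Wu (2003). Let $L_0$ have a positive finite limit. For $1/2<H<3/4$ the relevant scale is $\sqrt n$, and Corollary \ref{C2} shows that $D_n=o_p(\sqrt n)$ for all designs exactly when $p=o(n^{(3-4H)/(4-4H)})$.

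Next let $p$ be fixed and $\max_t\Pi_{tt}=O(1/n)$, as for polynomial trends. Then $q_t^2\le\Pi_{tt}\rho_n\to0$ and $\tau_n\le p\rho_n$. Theorem \ref{T2} and \eqref{psi} give, uniformly in $x$,
\[
\hat V_n(x)=V_n(x)-\tfrac12f'(x)\sum_t\Delta_t^2+o_p(\rho_n).
\]
This is a fixed-design counterpart of the expansion of Lorek and Kulik (2014), and it includes $H=3/4$.
\end{remark}

It is natural to ask whether the criterion of Theorem \ref{T3} extends to predictable regressors. It does not.

\begin{theorem}
Let the errors be i.i.d.\ $N(0,1)$, and let $p\to\infty$ with $p=o(n)$. There are predictable regressors for which least squares satisfies $E\sum_t\Delta_t^2\le2p$ (unconditionally) and $P(D_n\ge cn^{1/4}p^{3/4})\to1$. Thus \eqref{CL} can fail when $p\asymp n^{1/3}$.
\end{theorem}

\begin{proof}
Use $p$ consecutive groups of $m+2$ observations, where $m=\lfloor n/p\rfloor-2$, and set any remaining $X_t$ to zero. In group $i$ only the $i$th regressor is used. It equals $1$ at the first $m$ times and $\sqrt m$ at the next. At that stage the estimation error is $v_i=(S_i+\sqrt m\,\ve_i')/(2m)$, where $S_i$ is the sum of the first $m$ errors and $\ve_i'$ is the next error. Summing over the first $m$ times, put
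\[
W_i(v)=\sum_t\{I(\ve_t\le v)-I(\ve_t\le0)-\Phi(v)+\Phi(0)\}.
\]
At the last time, whose error is $\ve_i''$, let the regressor be $0$ if $W_i(v_i)>0$ and $n^2$ otherwise. By the Cauchy--Schwarz inequality, the group contributes at most $2mv_i^2+(\ve_i'')^2$ to $\sum_t\Delta_t^2$. This bound has mean $2$.

In groups of the second kind the final estimation error is $(2mv_i+n^2\ve_i'')/(2m+n^4)$. With probability tending to one, all these errors are at most $n^{-3/2}$ in modulus and no $\ve_t$ is that close to zero. Taking $x=0$ and using $|\Phi(v)-\Phi(0)-f(0)v|\le Cv^2$, we obtain
\[
D_n\ge\sum_iW_i(v_i)^+-O_p(p).
\]
For fixed $v\in[m^{-1/2},2m^{-1/2}]$, the centered binomial variable $W_i(v)$ exceeds $cm^{1/4}$ with probability at least $c$. The same is true jointly with the event $|S_i|\le C\sqrt m$, if $C$ is large. On that event, the density of $v_i$ given the first $m$ errors is at least $c\sqrt m$ on the above interval. Hence $P\{W_i(v_i)\ge cm^{1/4}\}\ge c$. The groups are independent and $m\to\infty$, so the result follows from the law of large numbers.
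\end{proof}

\appendix
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{lemma}{0}
\section*{Appendix: Technical lemmas}

The first lemma is a PAC-Bayesian martingale inequality of standard type. The function $\kappa$ is that of Section 2.

\begin{lemma}\label{LA1}
Let $\zeta_t(w)$, $w\in\mathbb R^p$, be jointly measurable and adapted, with $|\zeta_t|\le1$. Let $\pi_u=N(u,d^2I_p)$ and $\Lambda>0$. Suppose that a constant $V\ge\kappa(d)+\Lambda$ satisfies $\int\sum_tE_{t-1}|\zeta_t|\,d\pi_u\le V$ for all $\|u\|\le1$. Then, with probability at least $1-2e^{-\Lambda}$,
\[
\sup_{\|u\|\le1}\Bigl|\int\sum_t(1-E_{t-1})\zeta_t\,d\pi_u\Bigr|\le3\sqrt{V\{\kappa(d)+\Lambda\}}.
\]
\end{lemma}

\begin{proof}
For $|\lambda|\le1/2$, put $Y(w)=\sum_t\{\lambda(1-E_{t-1})\zeta_t(w)-\lambda^2E_{t-1}|\zeta_t(w)|\}$. Since $e^y\le1+y+y^2$ for $|y|\le1$, we have $Ee^{Y(w)}\le1$. With $\pi=N(0,(d^2+1/p)I_p)$, Markov's inequality gives $\int e^Yd\pi\le e^\Lambda$ with probability at least $1-e^{-\Lambda}$. For $\|u\|\le1$, the Kullback--Leibler divergence of $\pi_u$ from $\pi$ is at most $\kappa(d)$. On the above event, Jensen's inequality therefore gives $\int Yd\pi_u\le\kappa(d)+\Lambda$ for all such $u$. Take $\lambda=\pm\frac12\sqrt{\{\kappa(d)+\Lambda\}/V}$.
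\end{proof}

From here on Assumption \ref{A2} is in force, and the notation is that of the proof of Theorem \ref{T2}. Since $\varphi^{(4)}$ is bounded, the Landau--Kolmogorov inequality on half-lines gives
\begin{equation}\label{decay}
|\varphi^{(r)}(u)|\le C(1+|u|)^{-\nu/4},\qquad0\le r\le3.
\end{equation}
A product of $|\mathcal K|$ such factors, with arguments of modulus at least $c|u|$, is therefore at most $C(1+|u|)^{-9}$. This applies to $\chi(u)=\prod_k\varphi(ua_k)$, so $f$ and $f'$ are bounded. Also $|\varphi'(y)+y\varphi(y)|\le Cy^2(1+|y|)^{-\nu/4}$, and hence
\begin{equation}\label{psihat}
\begin{split}
\hat\psi_k(u)&=E(e_{-k}e^{iu\ve_0})-iua_k\chi(u)=-i\{\varphi'(ua_k)+ua_k\varphi(ua_k)\}\prod_{j\ne k}\varphi(ua_j),\\
|\hat\psi_k(u)|&\le Ca_k^2u^2(1+|u|)^{-9}.
\end{split}
\end{equation}
From $Q=\Pi Q$ we get $|Q_{tj}|\le\sqrt{\Pi_{tt}}\,\|Q_{\cdot j}\|$, so that
\begin{equation}\label{diag}
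\sum_t|Q_{t,t-k}|\le\sqrt{p\tau_n}\qquad\text{for every }k.
\end{equation}
These bounds prove \eqref{psi}.

Put $r_n=\rho_n+p+\tau_n$. Sums over time indices now run over $T$, so $\sum_tq_t^2\le\eta^2n\le\eta^2r_n^2$. For $t\in T$, let
\[
M_{tj}=|A_{tj}|+|Q_{tj}|,\qquad w_t=\sum_jM_{tj}|Q_{tj}|\le Cq_t.
\]
The rows and columns of $M$ have bounded Euclidean norms; for the columns this holds because $\Pi$ is a contraction. We write $\epsilon(\eta)$ for quantities that tend to zero with $\eta$ and do not depend on $n$ or the design.

\begin{lemma}\label{LA2}
We have $\|MM'\|_{\HS}\le2r_n$ and $\sum_tq_tw_t+\|M'w\|\le\epsilon(\eta)r_n$.
\end{lemma}

\begin{proof}
The Schatten $4$-norm of $M$ is $\|MM'\|_{\HS}^{1/2}$. By the triangle inequality it is at most $\sqrt{\rho_n}+\sqrt{\tau_n}$. This proves the first bound, and shows that $M$ has operator norm at most $\sqrt{2r_n}$.

Let $\alpha_K^2=\sum_{k\ge K}a_k^2$ and $v_t=\sum_{0\le k<K}|Q_{t,t-k}|$. Then $w_t\le(\eta+\alpha_K)q_t+Cv_t$. Also $\sum_tv_t^2\le K\eta^2r_n^2$, and $\sum_tv_t\le Kr_n$ by \eqref{diag}. Therefore
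\[
\sum_tq_tw_t\le(\eta+\alpha_K+CK\eta)r_n,\qquad\|M'w\|\le2(\eta+\alpha_K)r_n+C\|M'v\|.
\]
Since $(MM')_{st}\le C(\eta+\alpha_{|s-t|})$, splitting the pairs at $|s-t|=K'$ gives
\[
\|M'v\|^2\le C\{(\eta+\alpha_{K'})K^2+KK'\eta^2\}r_n^2.
\]
Choose $K$ large, then $K'$ large, and then $\eta$ small.
\end{proof}

Let $\nabla_jY$ be $Y$ minus its integral over $e_j$. We use the Hoeffding decomposition $Y=\sum_JY_J$ of a square integrable function of the innovations into orthogonal components indexed by finite sets $J$; see Efron and Stein (1981). The operator $\nabla_j$ retains exactly the components with $j\in J$. Consequently
\begin{equation}\label{hoef}
\|Y\|_2^2\le|EY|^2+\sum_j\|Y_{\{j\}}\|_2^2+\sum_{j<k}\|Y_{\{j,k\}}\|_2^2+\sum_{j<k<l}\|\nabla_j\nabla_k\nabla_lY\|_2^2.
\end{equation}

\begin{lemma}\label{LA3}
$\bigl\|\sup_x|\sum_t\tilde{\mathcal E}_t(x)|\bigr\|_2\le\epsilon(\eta)r_n$.
\end{lemma}

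\begin{proof}
By Fourier inversion, $\tilde{\mathcal E}_t(x)=(2\pi)^{-1}\int e^{-iux}(-iu)^{-1}\Xi_t(u)\,du$, where
\[
\Xi_t=E^t(e^{iu\he_t}-e^{iu\ve_t})-\chi(u)\Bigl\{iu(\he_t-\ve_t)-\frac{u^2}2(\he_t^2-\ve_t^2)\Bigr\}+iu\sum_{k\ge0}Q_{t,t-k}\hat\psi_k(u).
\]
Let $\omega$ stand for $C|u|(1+|u|)^{-2}$. As $\omega/|u|$ is integrable, it suffices to prove that $\|\sum_t\Xi_t\|_2\le\omega\,\epsilon(\eta)r_n$. We bound the terms of \eqref{hoef}.

Put $\theta_j(y)=e^{iye_j}-\varphi(y)$. Then
\begin{equation}\label{theta}
\|\theta_j(y)\|_2\le|y|,\qquad\|\theta_j'(y)\|_2\le1,\qquad\|\theta_j'(y)-ie_j\|_2\le C|y|.
\end{equation}
Fix $t$, and omit it from the matrix entries. The $J$-component of $e^{iu\he_t}$ is $\Theta_J^B\chi_J^B$, where
\[
\Theta_J^B=\prod_{j\in J}\theta_j(uB_j),\qquad\chi_J^B=\prod_{j\notin J}\varphi(uB_j).
\]
The same holds for $\ve_t$ with $A$ in place of $B$.

\textit{The mean.} By \eqref{psihat} and Taylor's formula,
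\[
E\Xi_t=-u^2\int_0^1(1-s)\{E(\Delta_t^2e^{iuY_s})-q_t^2\chi(u)\}\,ds,\qquad Y_s=\ve_t-s\Delta_t.
\]
The nonconstant components of $\Delta_t^2$ are $Q_j^2(e_j^2-1)$ and $2Q_jQ_ke_je_k$. Thus $|\operatorname{cov}(\Delta_t^2,e^{iuY_s})|\le C|u|q_tw_t+u^2w_t^2$. Since $|\varphi'(y)|\le|y|$, we also have $|Ee^{iuY_s}-\chi(u)|\le u^2w_t$. So the expression in braces is at most $C(1+|u|)^2q_tw_t$ in modulus. It is also at most $Cq_t^2(1+|u|)^{-9}$: separate the terms with $j\in J_t$ in $\Delta_t$, expand the square, and use \eqref{decay}. The geometric mean of these bounds gives $|E\Xi_t|\le\omega q_t\sqrt{q_tw_t}$. By Lemma \ref{LA2},
\[
\sum_t|E\Xi_t|\le\omega\Bigl(\tau_n\sum_tq_tw_t\Bigr)^{1/2}\le\omega\,\epsilon(\eta)r_n.
\]

\textit{Orders one and two.} We claim that
\begin{align}
\|(\Xi_t)_{\{j\}}\|_2&\le\omega M_j(w_t+|Q_j|),\label{o1}\\
\|(\Xi_t)_{\{j,k\}}\|_2&\le\omega(\eta M_jM_k+|Q_j|M_k^2+M_j^2|Q_k|).\label{o2}
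\end{align}
Let $|J|\in\{1,2\}$, and suppose first that $J\cap J_t=\emptyset$. The first term of $\Xi_t$ has $J$-component
\[
\Theta_J^B(\chi_J^B-\chi_J^A)+(\Theta_J^B-\Theta_J^A)(\chi_J^A-\chi)+(\Theta_J^B-\Theta_J^A)\chi.
\]
Telescope the products, using \eqref{decay}, $|\varphi'(y)|\le|y|$, and $M_j\ge a_*$ on $J_t$. This gives
\[
|\chi_J^B-\chi_J^A|\le C(1+|u|)^{-7}w_t,\qquad|\chi_J^A-\chi|\le C(1+|u|)^{-8}\sum_{j\in J}M_j.
\]
With \eqref{theta}, $w_t\le C\eta$ and $|Q_j|\le\eta$, the first two summands obey \eqref{o1} and \eqref{o2}. By \eqref{theta} again, $\Theta_J^B-\Theta_J^A$ differs from
\[
\Omega_J=\prod_{j\in J}(iuB_je_j)-\prod_{j\in J}(iuA_je_j)
\]
in $L^2$ by at most $Cu^2M_j|Q_j|$ if $J=\{j\}$, and by at most $C|u|^3(M_j+M_k)(|Q_j|M_k+M_j|Q_k|)$ if $J=\{j,k\}$. The polynomial in braces in $\Xi_t$ has $J$-component $\Omega_J$, apart from a term $-\frac12u^2(B_j^2-A_j^2)(e_j^2-1)$ when $J=\{j\}$, whose norm is at most $Cu^2M_j|Q_j|$. So $\chi\Omega_J$ cancels and the claim follows.

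If $J$ meets $J_t$, only the polynomial contributes. Its contribution is at most $\omega|Q_j|$ or $\omega(|Q_j|M_k+M_j|Q_k|)$. The claim follows again, because now $\sum_{j\in J}M_j\ge a_*$.

\textit{Order three.} Let $J=\{j,k,l\}$. Then $\nabla_j\nabla_k\nabla_l\Xi_t$ vanishes if $J$ meets $J_t$. Otherwise it equals $\Theta_J^B\Gamma^B-\Theta_J^A\Gamma^A$, where
\[
\Gamma^B=\prod_{h\in J_t}\varphi(uB_h)\,\exp\Bigl(iu\sum_{h\notin J\cup J_t}B_he_h\Bigr).
\]
These factors are independent of $e_j,e_k,e_l$. They satisfy $|\Gamma^A|\le C(1+|u|)^{-9}$ and $\|\Gamma^B-\Gamma^A\|_2\le C\eta(1+|u|)^{-8}$. Therefore
\begin{equation}\label{o3}
\|\nabla_j\nabla_k\nabla_l\Xi_t\|_2\le\omega(\eta M_jM_kM_l+|Q_j|M_kM_l+M_j|Q_k|M_l+M_jM_k|Q_l|).
\end{equation}

\textit{Summation.} Add \eqref{o1}--\eqref{o3} over $t$, square, and sum over $j,k,l$. The leading terms give $\omega^2$ times $\|M'w\|^2$, $\eta^2\|MM'\|_{\HS}^2$ and $\eta^2\sum_{s,t}(MM')_{st}^3$, and the entries of $MM'$ are bounded. For the other terms, the Cauchy--Schwarz inequality and the bounds on the rows and columns of $M$ give
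\begin{gather*}
\sum_j\Bigl(\sum_t|Q_{tj}|M_{tj}\Bigr)^2+\sum_{j,k}\Bigl(\sum_t|Q_{tj}|M_{tk}^2\Bigr)^2\le C\sum_tq_t^2\le C\eta^2r_n^2,\\
\sum_{j,k,l}\Bigl(\sum_t|Q_{tj}|M_{tk}M_{tl}\Bigr)^2\le\sum_{s,t}q_sq_t(MM')_{st}^2\le\eta^2\|MM'\|_{\HS}^2.
\end{gather*}
Lemma \ref{LA2} completes the proof.
\end{proof}

\begin{lemma}\label{LA4}
For $1/n\le\delta\le1$,
\[
\Bigl\|\sup_{|x-y|\le\delta}|\hat S(x)-\hat S(y)|\Bigr\|_4\le C\sqrt n\,\delta^{1/4}.
\]
The same bound holds for $S$.
\end{lemma}

\begin{proof}
The argument for $S$ is obtained by replacing $B$ with $A$. For a half-open interval $\mathcal I\subset[k,k+1]$, $k\in\mathbb Z$, put $\zeta_t=(1-E^t)1_{\mathcal I}(\he_t)$ and $\hat S(\mathcal I)=\sum_t\zeta_t$. We first prove that
\begin{equation}\label{fourth}
E\hat S(\mathcal I)^4\le C(1+k^2)^{-1}(n|\mathcal I|+n^2|\mathcal I|^2).
\end{equation}
Choose $N>\max\mathcal K$ with $|a_h|\le a_*/12$ for $h\ge N$. By Minkowski's inequality, we may restrict $t$ to one residue class modulo $N$. The blocks $J_t$ are then disjoint, and
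\begin{equation}\label{dom}
|B_{tj}|\ge11a_*/12,\qquad|B_{t'j}|\le a_*/6\qquad(j\in J_t,\ t'\ne t).
\end{equation}
Put $b_{t't}=\sum_{j\in J_t}|B_{t'j}|$, so that $\sum_tb_{t't}^2\le C$. Given $t_1,\dots,t_4$, let $\mathcal J$ be the set of their values and $\mathcal J_1$ the set of values that occur once. We claim that
\begin{equation}\label{graph}
|E\zeta_{t_1}\zeta_{t_2}\zeta_{t_3}\zeta_{t_4}|\le\frac{C|\mathcal I|^{|\mathcal J|}}{1+k^2}\prod_{t\in\mathcal J_1}b_t,\qquad b_t=\sum_{t'\in\mathcal J\setminus\{t\}}b_{t't}.
\end{equation}

For $s\in[0,1]^{\mathcal J_1}$, form $Y_t(s)$ from $\he_t$ by multiplying the coefficients on the block $J_{t'}$ by $s_{t'}$, for each $t'\in\mathcal J_1\setminus\{t\}$. Form $Y_i^*(s)$ from $Y_{t_i}(s)$ by replacing the innovations on $J_{t_i}$ with independent copies, using new copies for each $i$. Set
\[
\Psi(s)=E\prod_{i=1}^4\{1_{\mathcal I}(Y_{t_i}(s))-1_{\mathcal I}(Y_i^*(s))\}.
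\]
The expectation in \eqref{graph} is $\Psi(1,\dots,1)$. If $t_i\in\mathcal J_1$ and $s_{t_i}=0$, exchanging the block $J_{t_i}$ with its copy changes the sign of the $i$th factor and leaves the others unchanged. So $\Psi(s)=0$ there. It follows that $\Psi(1,\dots,1)$ is the integral over the cube of $\partial\Psi$, where $\partial=\prod_{t\in\mathcal J_1}\partial/\partial s_t$. When $\mathcal J_1$ is empty, $\partial$ is the identity.

Expand $\Psi$ into sixteen terms $\pm P\{W(s)\in\mathcal I^r\}$, where $W(s)$ lists the distinct variables in the term and $|\mathcal J|\le r\le4$. The characteristic function of $W(s)$ has the form
\[
\chi_W(u,s)=\chi_0(u)\prod_l\varphi(\lambda_l(u,s)),\qquad u\in\mathbb R^r.
\]
The finite product runs over the innovations in the blocks and their copies. The factor $\chi_0$ comes from all other innovations, and it has bounded derivatives up to order two. Each $\lambda_l$ is linear in $u$. It involves $s_t$ only when it belongs to an original innovation in $J_t$, and then $\partial\lambda_l/\partial s_t$ is a linear form with coefficients at most $b_t$.

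Consider a coordinate of $u$ of largest modulus, with time index $t$. If it corresponds to $Y_t$, then \eqref{dom} gives $|\lambda_l|\ge c\|u\|$ for the $|\mathcal K|$ innovations in $J_t$. If it corresponds to $Y_i^*$, the same holds for the $i$th copies, which enter no other coordinate. Under $(1-\partial^2/\partial u_1^2)\partial$, each factor $\varphi$ is differentiated at most three times. So \eqref{decay} gives
\[
\Bigl|\Bigl(1-\frac{\partial^2}{\partial u_1^2}\Bigr)\partial\chi_W(u,s)\Bigr|\le C(1+\|u\|)^{4-9}\prod_{t\in\mathcal J_1}b_t .
\]
This is integrable on $\mathbb R^r$, and so are the derivatives of lower order, uniformly in $s$. By inversion, the density of $W(s)$ satisfies $|\partial f_W(y,s)|\le C(1+y_1^2)^{-1}\prod_{t\in\mathcal J_1}b_t$. Integration over $\mathcal I^r$ proves \eqref{graph}.

The $b_t$ are bounded, so the quadruples with $|\mathcal J|\le2$ contribute at most the right side of \eqref{fourth}. For $|\mathcal J|\ge3$, expand $\prod b_t$. In each resulting term, every single index $t$ selects another index $t'$ and carries the factor $b_{t't}$. Sum out, one at a time, the single indices that no remaining index selects. Each costs at most $\sum_tb_{t't}\le C\sqrt n$. The single indices that remain form disjoint cycles, and a cycle of length $l\ge2$ contributes at most $\|(b_{t't})\|_{\HS}^l\le Cn^{l/2}$. A double index, if present, contributes $n$. The total is at most $Cn^2$, which proves \eqref{fourth}.

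Sum \eqref{fourth} over all dyadic intervals of the line of length $2^{-l}\ge1/(2n)$. This gives
\[
\Bigl\|\max_{|\mathcal I|=2^{-l}}|\hat S(\mathcal I)|\Bigr\|_4\le C\sqrt n\,2^{-l/4}.
\]
An interval of length at most $\delta$ is a disjoint union of at most two such intervals from each level with $2^{-l}\le\delta$, and at most two pieces $\mathcal I'$ of intervals $\mathcal I$ of the finest level. By \eqref{decay}, $\sum_{j\in J_t}B_{tj}e_j$ has a uniformly bounded density. Hence
\[
|\hat S(\mathcal I')|\le|\hat S(\mathcal I)|+\sum_tE^t1_{\mathcal I}(\he_t)\le|\hat S(\mathcal I)|+C.
\]
Summing over the levels proves the lemma.
\end{proof}

\begin{lemma}\label{LA5}
$\bigl\|\sup_x|\hat S(x)-S(x)|\bigr\|_2\le C(\eta^{1/16}\sqrt n+n^{1/4})$.
\end{lemma}

\begin{proof}
Put $U_t=(1-E^t)(e^{iu\he_t}-e^{iu\ve_t})$. The operators $1-E^t$ are commuting orthogonal projections, so
\[
E(U_s\overline{U_t})=E\bigl\{(1-E^t)U_s\cdot\overline{(1-E^s)U_t}\bigr\}.
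\]
Each $j$ lies in at most $|\mathcal K|$ blocks, and $\|\nabla_jU_t\|_2\le|u||Q_{tj}|+u^2|A_{tj}|q_t$ by \eqref{theta}. Therefore
\[
\Bigl\|\sum_tU_t\Bigr\|_2^2\le\sum_{s,t}\|(1-E^s)U_t\|_2^2\le|\mathcal K|\sum_{t,j}\|\nabla_jU_t\|_2^2\le C(u^2+u^4)\eta^2n.
\]
Let $\vartheta$ be a smooth probability density supported in $[-1,1]$, and put $\vartheta_\delta=\delta^{-1}\vartheta(\cdot/\delta)$. The Fourier transform of $(\hat S-S)*\vartheta_\delta$ is $\hat\vartheta(\delta u)\sum_tU_t/(-iu)$. By inversion,
\[
\Bigl\|\sup_x|(\hat S-S)*\vartheta_\delta(x)|\Bigr\|_2\le C\eta\sqrt n\int(1+|u|)|\hat\vartheta(\delta u)|\,du\le C\eta\sqrt n\,\delta^{-2}.
\]
By Lemma \ref{LA4}, removing the convolution costs at most $C\sqrt n\,\delta^{1/4}$. Take $\delta=\max(\eta^{1/4},1/n)$.
\end{proof}

\end{document}
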